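\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\nchk}{\overline{\mathsf{chk}}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\upd}[1]{\left\{\begin{aligned}#1\end{aligned}\right.}
\newcommand{\gq}[2]{\par\smallskip\noindent\qquad
  \begin{tabular}{ll}\textbf{Given:}&#1\\\textbf{Question:}&#2\end{tabular}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\title{Weak Cost Register Automata Can Multiply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Almagor, Cadilhac, Mazowiecki, and P\'erez proved that copyless cost register
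  automata over $\N$, with $\min$ and increments, simulate counter machines with
  zero-tests, and hence have an undecidable equivalence problem.  We give a
  short proof of both results.  It rests on a single gadget, which checks the
  ratio between the lengths of two consecutive blocks of letters.  The
  simulation uses four registers and one auxiliary letter, whatever the number
  of counters.  A small variation shows that equivalence is undecidable with
  three registers and a binary alphabet.
\end{abstract}

\section{Introduction}

A cost register automaton (CRA)~\cite{alur} computes a function from words to
numbers by running a DFA whose transitions update a few registers.  Here the
registers hold natural numbers, and the updates are made of $\min$ and
``$+c$''.  For instance, take four registers $(\ell,r,u,s)$, initially
$(6,6,6,12)$, and the updates:
\[
  \#\colon\upd{\ell&\gets 0\\ r&\gets\min\{r,\ \ell+1,\ u+1\}\\
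               u&\gets s\\ s&\gets 0}
  \qquad\qquad
  a\colon\upd{\ell&\gets\ell+6\\ r&\gets r+4\\ u&\gets u+2\\ s&\gets s+12}
\]
Reading $\#a^m$ turns $(6n,6n,6n,12n)$ into $(6m,\,6n+4m,\,12n+2m,\,12m)$.  The
first three values form an arithmetic progression, so the middle one is minimal
only if all three agree, that is, if $m=3n$.  In that case the registers are
back in their original shape, with $m$ in place of $n$.  In any other case the
next $\#$ makes $r$ odd, and it remains odd forever.  This automaton thus checks
that each block of $a$'s is three times as long as the previous one.

The example is \emph{copyless}: on each transition, a register is read at most
once.  Equivalence of unrestricted CRA amounts to that of tropical weighted
automata and is undecidable~\cite{krob,abk}.  Alur et al.~\cite{alur}
conjectured that it is decidable for copyless CRA (CCRA) over $\N$.  This was
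refuted by Almagor, Cadilhac, Mazowiecki, and P\'erez~\cite{acmp}, who showed
that these automata can simulate counter machines.

\paragraph{The difficulty with $\N$.}
Over $\Z$, counters are easy to simulate~\cite{acmp}, and Daviaud and
Ryzhikov~\cite{dr} showed that universality is undecidable with three copyless
registers.  One cannot pass to $\N$ by adding a constant to all increments,
since a register that is reset loses the accumulated offset.  The proof
in~\cite{acmp} rebuilds that offset in a ``climb-back'' phase after each
zero-test.  It simulates each counter separately, with seven registers, and
reconciles the counters in a final averaging phase.  For $k$ counters, this
takes $7k+1$ registers and $3k$ auxiliary letters.

\paragraph{Multiplying instead of counting.}
To study semilinearity, the same paper gives a separate gadget that doubles a
register and signals errors by odd values.  That gadget is our starting point:
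it is the case $\rho=2$, $e=4$ of Section~\ref{sec:mult}.  Our observation is
that a change of increments lets it multiply by any rational $\rho\geq2$, chosen
anew for each block, and that no other gadget is then needed.  Indeed, counters
can be stored as prime exponents of one integer, as in Minsky~\cite{minsky67},
and a step of the machine becomes a multiplication by a rational that depends on
a residue of that integer, as in Conway~\cite{conway}.  We claim no novelty for
this encoding, which, as we recall it, also serves to save registers
in~\cite{dr}.

\paragraph{Contributions.}
We reprove the simulation theorem of~\cite{acmp}, including its uniqueness
clause, with four registers and one auxiliary letter (Theorem~\ref{thm:sim}).
There is no climb-back phase and no averaging, and nonzero-tests come for free.
The undecidability of equivalence follows (Theorem~\ref{thm:eq}); the only
outside result used is the undecidability of halting for two-counter programs.
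We then lower the number of registers to three (Theorem~\ref{thm:three}), a
bound we have not found in the literature for $\N$, and recover the
undecidability of semilinearity (Theorem~\ref{thm:sl}).

\section{Preliminaries}

We let $\N=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$.  Transition functions of
DFA may be partial.

\paragraph{Cost register automata.}
An \emph{expression} is a minimum of constants $c$ and of terms $r+c$, where $r$
is a register and $c\in\N$.  An $\N$-CCRA $\cC$ is a DFA with finitely many
registers, each given an initial value.  Every transition simultaneously assigns
an expression to each register, in such a way that no register occurs twice
among these expressions.  Every final state carries an output expression.  The
value $\cC(w)$ is the output at the end of the run on $w$ if $w$ is accepted.
Otherwise it is $\infty$, which is neither even nor odd.

\paragraph{Counter machines.}
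A \emph{counter machine} of dimension $k$ is a DFA $\cV$, with states $Q$,
initial state $q_0$, and transition function $\delta$, over an alphabet of
\emph{instructions}
\[\Sigma\subseteq\{\inc_i,\ \dec_i,\ \chk_i,\ \nchk_i \mid i\in[k]\}.\]
The instructions act on counters $c_1,\ldots,c_k\in\Z$, initially zero.  The
letters $\inc_i$ and $\dec_i$ add $1$ and $-1$ to $c_i$, and are always
\emph{legal}.  The tests $\chk_i$ and $\nchk_i$ leave the counters unchanged,
and are legal when $c_i=0$ and $c_i\neq0$, respectively.  For $q\in Q$, the
language $L_{\cV,q}$ consists of the words that lead from $q_0$ to $q$ and in
which every instruction is legal when it is read.  The machines without the
letters $\nchk_i$ are the $\Z$-VASS with zero-tests of~\cite{acmp}.

A \emph{two-counter program} has a halting line, and lines of the forms
``increment $c_i$ and go to $v$'' and ``if $c_i=0$ go to $v$, else decrement
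$c_i$ and go to $v'$\,'', for $i\in[2]$.  We may assume that it does not start
on the halting line.

\begin{proposition}[Minsky~\cite{minsky61,minsky67}]\label{prop:minsky}
  It is undecidable whether a given two-counter program halts when started with
  both counters at zero.
\end{proposition}

We view such a program as a counter machine $\cV$ whose states are its lines.  A
conditional line has one transition on $\chk_i$, and one on $\nchk_i$ that is
followed, through a fresh state, by $\dec_i$.  If $q$ is the halting line, then
$L_{\cV,q}$ is a singleton if the program halts, and is empty otherwise.

\section{Simulation of counter machines using $\N$-CCRA}

We first check multiplications, and then express the instructions as
multiplications.

\subsection{Simulation of a multiplication}\label{sec:mult}

Fix an even integer $e>0$.  A \emph{ratio} is a rational $\rho\geq2$ such that
$e/\rho$ is an even integer.  We use four registers $\ell,r,u,s$ and the
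following updates, where $\rho$ is a ratio:
\[
  \start\colon\upd{\ell&\gets 0\\ r&\gets\min\{r,\ \ell+1,\ u+1\}\\
                   u&\gets s\\ s&\gets 0}
  \qquad
  \step_\rho\colon\upd{\ell&\gets\ell+e\\ r&\gets r+(e-e/\rho)\\
                       u&\gets u+(e-2e/\rho)\\ s&\gets s+2e}
\]
Both are copyless, and the increments of $\step_\rho$ are even natural numbers.
A \emph{block} of ratio $\rho$ and length $m\in\N$ is one $\start$ followed by
$m$ applications of $\step_\rho$.  We call $\min\{r,\ell+1,u+1\}$ the
\emph{verdict}, and say that the registers are:
\begin{itemize}
\item \emph{ready at $n$} if $(\ell,r,u,s)=(en,en,en,2en)$, in which case the
  verdict is the even number $en$;
\item \emph{dead} if the verdict is odd.
\end{itemize}
The registers will initially be ready at $1$, so $\ell$, $u$, and $s$ are even
at all times.  If the verdict is odd, then $\start$ makes $r$ odd, and from then
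on $r$, $\ell+1$, and $u+1$ are all odd.  Hence:

\begin{observation}\label{obs:dead}
  Registers that are dead before a block are dead after it.
\end{observation}

\begin{lemma}\label{lem:mult}
  Apply a block of ratio $\rho$ and length $m$ to registers that are ready
  at~$n$.  If $m=\rho n$, they end up ready at $m$.  If not, they end up dead.
\end{lemma}
\begin{proof}
  After $\start$, the registers hold $(0,en,2en,0)$.  After the $m$ steps,
  \[(\ell,r,u,s)=(em,\ em+d,\ em+2d,\ 2em),
    \qquad\text{where } d=en-(e/\rho)\,m.\]
  If $m=\rho n$, then $d=0$ and they are ready at $m$.  Otherwise $d$ is even and
  nonzero, so $\min\{\ell,u\}=r-|d|\leq r-2$.  The verdict is then
  $\min\{\ell,u\}+1$, which is odd.\qed
\end{proof}

\subsection{Simulation of the counters}

Take $2k$ distinct primes $p_1,\bar p_1,\ldots,p_k,\bar p_k$, let $P$ be their
product, and set $B=2P+1$ and $e=2BP$.  A positive integer \emph{encodes}
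$(c_1,\ldots,c_k)\in\Z^k$ if, for every $i$, the exponents of $p_i$ and
$\bar p_i$ in its factorization are $\max\{c_i,0\}$ and $\max\{-c_i,0\}$,
respectively.  Thus $1$ encodes the initial counters.  For $n\in\N$, define:
\[
  \rho(\inc_i,n)=\begin{cases}B/\bar p_i&\text{if }\bar p_i\mid n,\\
                              Bp_i&\text{otherwise,}\end{cases}
  \qquad
  \rho(\dec_i,n)=\begin{cases}B/p_i&\text{if }p_i\mid n,\\
                              B\bar p_i&\text{otherwise,}\end{cases}
\]
and $\rho(\sigma,n)=B$ when $\sigma$ is a test.  The choice of $B$ and $e$ makes
all of these ratios.  We say that $n$ \emph{permits} $\chk_i$ if neither $p_i$
nor $\bar p_i$ divides $n$, and that it permits $\nchk_i$ otherwise.  Increments
and decrements are always permitted.  Both $\rho(\sigma,n)$ and whether $n$
permits $\sigma$ depend only on $\sigma$ and $n\bmod P$.  As $B$ is coprime to
$P$, the definitions give:

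\begin{observation}\label{obs:code}
  Let $n$ encode the counters.  Then $\sigma$ is legal iff $n$ permits it.
  Moreover, $\rho(\sigma,n)\,n$ is a positive integer that encodes the counters
  after $\sigma$.
\end{observation}

\begin{theorem}[Simulation]\label{thm:sim}
  Let $\cV$ be a counter machine over $\Sigma$, let $q$ be one of its states,
  and let $h\colon(\Sigma\cup\{a\})^*\to\Sigma^*$ erase a new letter $a$.  One
  can construct an $\N$-CCRA $\cC$ with four registers such that, for every
  $w\in\Sigma^*$, the number of words $w'\in h^{-1}(w)$ with $\cC(w')$ even is
  one if $w\in L_{\cV,q}$, and zero otherwise.
\end{theorem}
\begin{proof}
  A state $(v,x,\rho)$ of $\cC$ records a state of $\cV$, the length of the
  current block modulo $P$, and the ratio of that block.  The initial state is
  $(q_0,1,\bot)$, with the registers ready at $1$.  The transitions are:
  \begin{itemize}
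  \item on $\sigma\in\Sigma$, from $(v,x,\cdot)$ to
    $(\delta(v,\sigma),0,\rho(\sigma,x))$ with update $\start$, provided that
    $\delta(v,\sigma)$ is defined and $x$ permits $\sigma$;
  \item on $a$, from $(v,x,\rho)$ to $(v,x+1,\rho)$ with update $\step_\rho$,
    provided that $\rho\neq\bot$.
  \end{itemize}
  The states $(q,\cdot,\cdot)$ are final and output the verdict.

  Let $w=\sigma_1\cdots\sigma_t$.  Words that begin with $a$ are rejected, so we
  need only consider $w'=\sigma_1a^{n_1}\cdots\sigma_ta^{n_t}$.  Put $n_0=1$.
  The word $w'$ is accepted iff
  \begin{equation}\label{eq:acc}
    w\text{ leads from $q_0$ to $q$ in $\cV$, and $n_{j-1}$ permits $\sigma_j$
    for all $j\in[t]$.}
  \end{equation}
  By Lemma~\ref{lem:mult} and Observation~\ref{obs:dead}, an accepted $w'$ has
  an even value iff
  \begin{equation}\label{eq:rec}
    n_j=\rho(\sigma_j,n_{j-1})\,n_{j-1}\quad\text{for all }j\in[t],
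  \end{equation}
  and that value is then $en_t$.  The recurrence~\eqref{eq:rec} determines
  $n_1,\ldots,n_t$.  By Observation~\ref{obs:code}, these are positive integers,
  and $n_j$ encodes the counters after $\sigma_1\cdots\sigma_j$.  For this single
  candidate $w'$, condition~\eqref{eq:acc} says exactly that
  $w\in L_{\cV,q}$.\qed
\end{proof}

The statement in~\cite{acmp} lets $h$ erase $3k$ auxiliary letters.  To obtain
it verbatim, use one of them as $a$ and reject the others.

\section{Applications}

Throughout this section, $\cV$ is a two-counter program, $q$ is its halting
line, and $\cC$ is given by Theorem~\ref{thm:sim}.  Thus $\cC$ takes an even
value iff $\cV$ halts, which is undecidable by Proposition~\ref{prop:minsky}.

\begin{theorem}[Equivalence]\label{thm:eq}
  No algorithm solves the problem:
  \gq{Two $\N$-CCRA $\cC$ and $\cC'$ over an alphabet $A$}
     {Is $\cC(w)=\cC'(w)$ for every $w\in A^*$?}
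\end{theorem}
\begin{proof}
  Let $\cC'$ be $\cC$ with $r$ initialized to $e+1$ instead of $e$.  Write
  $\varphi(x)$ for the least odd number that is at least $x$.  The map $\varphi$
  commutes with $\min$ and with the addition of even numbers, and it fixes the
  odd numbers $\ell+1$ and $u+1$.  By induction on the input, the registers of
  $\cC'$ hold $(\ell,\varphi(r),u,s)$ whenever those of $\cC$ hold
  $(\ell,r,u,s)$.  The two automata accept the same words, and on these
  $\cC'(w)=\varphi(\cC(w))$.  So they are equivalent iff $\cC$ takes no even
  value, that is, iff $\cV$ does not halt.\qed
\end{proof}

This completes the proof of the main results of~\cite{acmp}.  It can be
sharpened: the register $\ell$ detects blocks that are too short, and it
suffices to look for these once, at the very end.

\begin{theorem}[Three registers]\label{thm:three}
  Equivalence is undecidable for $\N$-CCRA with three registers over a two-letter
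  alphabet, even when the two automata differ only in the initial value of one
  register.
\end{theorem}
\begin{proof}
  Since $q\neq q_0$ and no transition leaves $q$, an accepted word has $t\geq1$
  blocks, and only the last one is read in the states $(q,\cdot,\cdot)$.  Delete
  $\ell$ from $\cC$, so that $\start$ performs $r\gets\min\{r,u+1\}$.  In the
  last block, increment $s$ by $e$ instead of $2e$, and output
  $\min\{r,u+1,s+1\}$.

  Consider an accepted word $\sigma_1a^{n_1}\cdots\sigma_ta^{n_t}$, and set
  $\rho_j=\rho(\sigma_j,n_{j-1})$ and $d_j=en_{j-1}-(e/\rho_j)\,n_j$.  The
  registers $u$ and $s$ are always even.  So the output is even iff $r\leq u$ at
  the end of every block and $r\leq s$ at the end of the last one.  As long as
  these comparisons succeed, $\start$ leaves $r$ unchanged, and by induction
  block $j$ ends with
  \[r=en_j+d_1+\cdots+d_j,\qquad u=en_j+2d_j.\]
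  The last block ends with $s=en_t$.  Hence the output is even iff
  \[d_j\geq d_1+\cdots+d_{j-1}\ \text{ for all }j\in[t],
    \qquad\text{and}\qquad d_1+\cdots+d_t\leq0.\]
  The first condition implies inductively that every $d_j$ is nonnegative.  The
  two together thus hold iff all the $d_j$ are zero, which is~\eqref{eq:rec}.
  So this automaton, too, takes an even value iff $\cV$ halts.

  A residue permits only one of $\chk_i$ and $\nchk_i$, so each state has at most
  one outgoing transition labeled by an instruction.  We may therefore rename
  all instructions to one letter $\#$ and remain deterministic.  The proof of
  Theorem~\ref{thm:eq} now applies unchanged.\qed
\end{proof}

\begin{theorem}[Semilinearity]\label{thm:sl}
  No algorithm solves the problem:
  \gq{An $\N$-CCRA with four registers}
     {Is the set of its finite values eventually periodic?}
\end{theorem}
\begin{proof}
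  Add to $\cV$ a loop on $q$ labeled $\inc_1$ before applying
  Theorem~\ref{thm:sim}.  If the program does not halt, the resulting automaton
  takes no even value.  If it halts, then $L_{\cV,q}=w\cdot\inc_1^*$ for some
  $w$, and the even values are the numbers $en_t$ for $t\geq|w|$, where $(n_t)$
  follows~\eqref{eq:rec} along $w\cdot\inc_1\cdot\inc_1\cdots$.  As
  $n_{t+1}\geq2n_t$, they form an infinite set with unbounded gaps.

  The words $a^j$, for $j\geq1$, are rejected so far.  With one more state, we
  map $a^j$ to $2j-1$, so that every odd number is a value.  The set of finite
  values is then eventually periodic iff the program does not halt.\qed
\end{proof}

\section{Conclusion}

Copyless updates over $\N$ can check the ratio of two consecutive block lengths,
and this alone accounts for the undecidability of equivalence.  The price of
using a single gadget is a finite control that counts modulo $P$.  Its size is
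exponential in the number of counters, which is harmless since two counters
suffice.

We leave open whether equivalence is decidable for $\N$-CCRA with two registers.
The proof of Theorem~\ref{thm:three} uses one register to remember errors, one
to bound the current block, and one to prepare the bound on the next, and we see
no way to merge two of these roles.  For comparison, boundedness of copyless CRA
with two registers over $\Z$ is known to be decidable~\cite{dpr}.

\end{document}
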